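\documentclass[11pt,oneside]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
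\title{Optimal regularity for composite homogenised fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diamantakis, Hu and Leahy derived the stochastic flow behind transport noise as the limit of a fast flow composed with a slow one. They assume noise vector fields of class $C^{n+2}$, obtain a limit of class $C^n$, and prove convergence in $C^{n-2}$. We determine how many derivatives are really lost. The limit loses none: noise fields of class $C^{n,\delta}$ give a flow of $C^n$ diffeomorphisms, and noise fields of class $H^s$, $s>d/2+1$, give a flow of $H^s$ diffeomorphisms. No ellipticity is assumed, although the drift of the limit equation contains derivatives of the noise fields. The convergence loses one derivative, and an Anosov example shows that this loss cannot be reduced. It disappears under a non-resonance condition, which we verify for Markov fast dynamics with a Poincar\'e inequality and for a class of observables of hyperbolic geodesic flows.
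\end{abstract}

\textbf{MSC Classification (2020):} 60L20, 60L90, 60H10, 60F17, 58D05, 37D40.

\tableofcontents

\section{Introduction}

In Stochastic Advection by Lie Transport (SALT) \cite{Holm}, fluid particles follow a Stratonovich equation with prescribed noise vector fields. Cotter, Gottwald and Holm \cite{CGH} proposed to derive this equation by deterministic homogenisation. Diamantakis, Hu and Leahy \cite{DHL} gave a rigorous derivation at the level of flow maps. They consider a composition $g^\eps=\Xi^\eps\circ\bar g^\eps$, in which $\bar g^\eps$ is a slow mean flow and $\Xi^\eps$ has the rapidly fluctuating velocity $\eps^{-1}\sum_k\lambda^k_{t/\eps^2}\sigma_k$. Their main result \cite[Theorem 2.4]{DHL} assumes that $\lambda$ satisfies a rough weak invariance principle, that $\sigma\in C^{n+2}$ with $n\ge2$, and that the mean velocity is a continuous $C^n$-valued function of the driving rough path. It states that $g^\eps$ converges in law, in the $C^{n-2}$ topology, to a stochastic flow of $C^n$ diffeomorphisms.

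The spatial regularity matters, since densities, momenta and vorticities are transported by derivatives of the flow. Part of the gap of four derivatives can be closed with existing tools. The theory of rough flows \cite{FV,BR} gives a $C^{n-1}$ limit, and convergence in $C^{n-1}$, when $\sigma\in C^{n,\delta}$ and $n\ge2$. In the same way, the homogenisation theorems for single trajectories in \cite{KM16,KM17,CFKMZ} use more than two derivatives. Kunita's theory \cite{Kunita} also loses a derivative, because the It\^o drift of the limit contains the terms $\sigma_k\cdot\nabla\sigma_l$. This loss is known to be avoidable when those terms cancel, or when the noise is elliptic \cite{FGP}. In the Sobolev diffeomorphism groups of Ebin and Marsden \cite{EM}, the approach through stochastic equations on Hilbert manifolds uses noise fields in $H^{s+2}$ to produce flows in $H^s$; see \cite{Elworthy,MMS}.

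\paragraph{Main contributions.}
Our main result is Theorem \ref{thm:main}. The table compares it with earlier work. In the last three rows $n\ge1$, $0<\delta\le1$ and $s>d/2+1$. In the second and third rows, the invariance principle must hold with a H\"older exponent $\alpha>1/(2+\delta)$, which is automatic if $\delta=1$.
\begin{center}
\begin{tabular}{lccc}
\hline
 & noise fields & limit flow & convergence\\
\hline
\cite[Theorem 2.4]{DHL} & $C^{n+2}$ & $C^n$ & $C^{n-2}$\\
rough flows \cite{FV}, $n\ge 2$ & $C^{n,\delta}$ & $C^{n-1}$ & $C^{n-1}$\\
Theorem \ref{thm:main}, general fast dynamics & $C^{n,\delta}$ & $C^n$ & $C^{n-1}$\\
Theorem \ref{thm:main}, non-resonant fast dynamics & $C^{n,\delta}$ & $C^n$ & $C^n$\\
Theorem \ref{thm:main}, non-resonant fast dynamics & $H^s$ & $H^s$ & $H^s$\\
\hline
\end{tabular}
\end{center}
There are three new points. First, the limit flow loses no derivative, in either scale, whatever the fast dynamics and however degenerate the fields $\sigma_k$. Second, the convergence loses no derivative when the fast dynamics is non-resonant. Third, the third row is optimal. The limit need not be $C^n$ when $\delta=0$, and convergence in $C^n$ can fail for every $\delta<1$, even for an Anosov fast flow. In particular, convergence without loss is false under the invariance principle alone.

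The drift $\sigma_k\cdot\nabla\sigma_l$ is harmless because it is a derivative in a direction along which the noise acts. This observation underlies the work of F\"ollmer, Protter and Shiryaev \cite{FPS} on quadratic covariation, and that of Le Bris and Lions \cite{LBL} on degenerate Fokker--Planck equations. We use it through an energy estimate which sees only the symmetric part of a transport operator, in the spirit of Davies \cite{Davies}. We apply the estimate to tensor powers of the variation of the flow with respect to $\sigma$. We then add the frequencies of $\sigma$ one dyadic block at a time, much as in the method of Bona and Smith \cite{BS}.

\paragraph{Outline of the paper.}
\begin{itemize}
\item Section \ref{sec:homog} states the assumptions, proves estimates that are uniform in $\eps$, and deduces the main theorem.
\item Section \ref{sec:examples} gives random and deterministic examples of non-resonant fast dynamics.
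\item Section \ref{sec:sharp} contains the counterexamples.
\item Section \ref{sec:conclusion} lists what remains open.
\item Appendix \ref{app} states the results on diffeomorphism groups and rough paths that we use.
\end{itemize}

\section{Homogenisation of flow maps}\label{sec:homog}

We work on $\T^d=\R^d/2\pi\mathbb Z^d$ and on a time interval $[0,T]$. Repeated indices $k,l$ are summed from $1$ to $K$, the norm of a $K$-tuple is the largest norm of its entries, and $\Rightarrow$ denotes convergence in law. We call a pair of spaces of vector fields $(E^+,E)$ \emph{admissible} if it is one of
\[
(C^{n,\delta},C^n),\quad n\ge1,\ 0<\delta\le1,\qquad\text{or}\qquad (H^s,H^s),\quad s\in\R,\ s>d/2+1 .
\]
Maps of $\T^d$ are identified with their lifts. We write $\Diff_E$ for the set of maps $\id+f$ with $f\in E$ and $\det(\mathrm{Id}+Df)>0$, with the metric of $E$. Similarly, $\Diff_{C^0}$ is the set of homeomorphisms $\id+f$ with $f$ periodic, with the uniform metric.

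Let $\lambda$ be a bounded, measurable, stationary process in $\R^K$. The deterministic setting of \cite{DHL} is the case $\lambda_t=v(\phi_t\omega)$, where $\phi$ is a smooth flow, $v$ is a centred observable, and $\omega$ is drawn from an ergodic SRB measure. Put
\[
B^\eps_t=\eps\int_0^{t/\eps^2}\lambda_r\,\dd r ,
\]
and let $\bB^\eps=(B^\eps,\mathbb B^\eps)$ be its canonical rough path lift. Given vector fields $\sigma=(\sigma_1,\dots,\sigma_K)$ and a random time-dependent vector field $\bar u^\eps$, the composite flow is
\begin{equation}\label{eq:flows}
g^\eps_t=\Xi^\eps_t\circ\bar g^\eps_t,\qquad
\dot\Xi^\eps_t=\sigma_k(\Xi^\eps_t)\dot B^{\eps,k}_t,\qquad
\dot{\bar g}^\eps_t=\bar u^\eps_t(\bar g^\eps_t),\qquad \Xi^\eps_0=\bar g^\eps_0=\id .
\end{equation}
Let $\Sigma$ be a symmetric positive definite $K\times K$ matrix and $\Gamma$ an antisymmetric one. The \emph{Brownian rough path with parameters $(\Sigma,\Gamma)$} is $\bB=(B,\mathbb B)$, where $B$ is a Brownian motion with covariance $\Sigma$ and
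\[
\mathbb B^{kl}_{t't}=\int_{t'}^t(B^k_r-B^k_{t'})\circ\dd B^l_r+\Gamma^{kl}(t-t').
\]
The limit equation for the fast flow is
\begin{equation}\label{eq:limit}
\dd\Xi_t=\sigma_k(\Xi_t)\,\dd B^k_t+\big(\tfrac12\Sigma^{kl}+\Gamma^{kl}\big)(\sigma_k\cdot\nabla\sigma_l)(\Xi_t)\,\dd t,\qquad\Xi_0=\id .
\end{equation}
It is the It\^o form of $\dd\Xi=\sigma_k(\Xi)\circ\dd B^k+\frac12\Gamma^{kl}[\sigma_k,\sigma_l](\Xi)\,\dd t$. Positivity of $\Sigma$ is also assumed in \cite{DHL}. It places no restriction on the span of the vectors $\sigma_k(x)$.

\begin{assumption}[Weak invariance principle]\label{asm:wip}
For some $\alpha\in(\frac13,\frac12)$ and some such $(\Sigma,\Gamma)$, we have $\bB^\eps\Rightarrow\bB$ in the space $\mathscr C^\alpha_g$ of geometric $\alpha$-H\"older rough paths as $\eps\to0$.
\end{assumption}

\begin{definition}[Non-resonance]\label{def:nr}
The process $\lambda$ is \emph{non-resonant} if there is $\kappa\ge1$ with the following property. Let $A_1,\dots,A_K$ be real square matrices of any common size whose symmetric parts $A_k^{\rm s}=\frac12(A_k+A_k^\top)$ have operator norm at most $a$. Then the solution of $\dot U_t=\lambda^k_tA_kU_t$, $U_0=\mathrm{Id}$, satisfies
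\begin{equation}\label{eq:nr}
\|\EE U_t\|\le\kappa\exp(\kappa a^2t)\qquad\text{for all }t\ge0 .
\end{equation}
\end{definition}

For $1\times1$ matrices this is a sub-Gaussian bound on $\int_0^t\lambda_r\,\dd r$. In general it asks that this bound survive the addition of arbitrarily large antisymmetric parts. The condition does not involve $\sigma$, and it is invariant under diffusive scaling. Indeed, by stationarity and \eqref{eq:nr} for the matrices $\eps A_k$, the propagator $U^\eps_I$ of $\dot U=\dot B^{\eps,k}A_kU$ over an interval $I$ satisfies
\begin{equation}\label{eq:nr-eps}
\|\EE U^\eps_I\|\le\kappa\exp(\kappa a^2|I|).
\end{equation}

\subsection{Uniform estimates for non-resonant dynamics}

In this subsection $\lambda$ is non-resonant, $Z=B^\eps$, and $I=[t_0,t_1]\subset[0,T]$. Constants may depend on $\kappa$, $T$, dimensions and exponents, but never on $\eps$. Sobolev spaces carry the inner products $\scp{f}{f'}_{H^r}=\scp{\jb D^rf}{\jb D^rf'}_{L^2}$, where $\jb D=(1-\Delta)^{1/2}$.

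We first pass from matrices to differential operators. Let $\mathcal H$ be a finite orthogonal sum of copies of $\R$ and of real Sobolev spaces $H^r(\T^d)$, possibly of different orders $r\in\R$. Let $\mathcal H^\infty$ be the Fr\'echet space of its smooth elements.

\begin{lemma}\label{lem:weak}
Let $A_k$ be continuous linear operators on $\mathcal H^\infty$ with $|\scp{A_k\rho}{\rho}_{\mathcal H}|\le a\|\rho\|_{\mathcal H}^2$ for all $\rho\in\mathcal H^\infty$. Let $(\rho_t)_{t\in I}$ be a random continuous curve in $\mathcal H^\infty$ that solves $\dot\rho=\dot Z^kA_k\rho$ in integral form, with $\rho_{t_0}$ deterministic. Then, for all $\varphi\in\mathcal H$,
\[
\EE\scp{\rho_{t_1}}{\varphi}_{\mathcal H}^2\le\kappa\exp(4\kappa a^2|I|)\,\|\rho_{t_0}\|_{\mathcal H}^2\|\varphi\|_{\mathcal H}^2 .
\]
\end{lemma}

\begin{proof}
Let $P_R$ be the orthogonal projection onto Fourier modes $|\xi|\le R$, acting as the identity on the copies of $\R$. The operators $A^R_k=P_RA_kP_R$ act on a finite-dimensional space, and their symmetric parts have norm at most $a$. Let $\rho^R$ solve $\dot\rho^R=\dot Z^kA_k^R\rho^R$ with initial value $P_R\rho_{t_0}$. Then $\rho^R\otimes\rho^R$ solves the equation with matrices $A_k^R\otimes1+1\otimes A^R_k$, whose symmetric parts have norm at most $2a$. Pairing with $P_R\varphi\otimes P_R\varphi$ and using \eqref{eq:nr-eps} gives the claim for $\rho^R$.

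The error $e=P_R\rho-\rho^R$ vanishes at $t_0$ and satisfies
\[
\frac{\dd}{\dd t}\|e\|_{\mathcal H}\le\sum_k|\dot Z^k|\big(a\|e\|_{\mathcal H}+\|A_k(1-P_R)\rho\|_{\mathcal H}\big).
\]
For each realisation, $(1-P_R)\rho\to0$ in $\mathcal H^\infty$, uniformly on $I$. Hence $\rho^R_{t_1}\to\rho_{t_1}$ in $\mathcal H$ by Gronwall's lemma, and Fatou's lemma finishes the proof.
\end{proof}

The next lemma bounds the solution of a forced transport equation without any derivative of the forcing.

\begin{lemma}\label{lem:transport}
Let $b_k$ be smooth vector fields on $\T^d$, let $f_k$ be smooth functions with values in a Euclidean space, and let $Q_k$ be smooth functions with values in the matrices on that space. Assume that all of these are deterministic, and let $w$ solve
\begin{equation}\label{eq:transport}
\partial_tw+\dot Z^k\,(b_k\cdot\nabla w+Q_kw)=\dot Z^kf_k,\qquad w_{t_0}=0 .
\end{equation}
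\begin{enumerate}[(i)]
\item If $\|b\|_{C^1}+\|Q\|_{L^\infty}\le M$ and $p\ge2$ is even, then $\big(\EE\|w_{t_1}\|_{L^p}^p\big)^{1/p}\le C_M|I|^{1/2}\|f\|_{L^\infty}$.
\item If $s>d/2+1$ and $\|b\|_{H^s}+\|Q\|_{H^{s-1}}\le M$, then $\big(\EE\|w_{t_1}\|_{L^2}^4\big)^{1/4}\le C_M|I|^{1/2}\|f\|_{L^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity we may assume that the relevant norm of $f$ equals $|I|^{-1/2}$. The solution is smooth in space, by the method of characteristics. Put $\rho^0=1\in\R$ and $\rho^i(x)=w(x)^{\otimes i}$. Then
\begin{equation}\label{eq:tensor}
\partial_t\rho^0=0,\qquad\partial_t\rho^i=\dot Z^k\big(-b_k\cdot\nabla\rho^i-Q_k^{(i)}\rho^i+f_k\odot\rho^{i-1}\big),\quad i\ge1 .
\end{equation}
Here $Q^{(i)}_k$ is the sum of the actions of $Q_k$ on the $i$ factors, and $f_k\odot{}$ is the sum of the insertions of $f_k$ in the $i$ positions. In each case we choose $\mathcal H$ so that the operators in \eqref{eq:tensor} satisfy the hypothesis of Lemma \ref{lem:weak} with $a=C_M(1+|I|^{-1/2})$. Then $a^2|I|\le C_M$, and the initial value $(1,0,\dots,0)$ has norm one.

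(i) Take $\rho=(\rho^0,\dots,\rho^p)$ in $\mathcal H=\R\oplus L^2\oplus\dots\oplus L^2$. The symmetric part of $-b_k\cdot\nabla$ on $L^2$ is $\frac12\dv b_k$, and the other terms are bounded operators. This gives the required $a$. Since $p$ is even, $\|w\|_{L^p}^p$ is the inner product of $\rho^p$ with the constant tensor $\mathrm{Id}^{\otimes p/2}$. Lemma \ref{lem:weak} yields $\EE\|w_{t_1}\|^{2p}_{L^p}\le C_M$.

(ii) Put $r=s-1>d/2$ and take $\rho=(\rho^0,\rho^1,\rho^2)$ in $\mathcal H=\R\oplus L^2\oplus H^{-r}$. The maps $\rho^0\mapsto f_k\rho^0$ and $\rho^1\mapsto f_k\odot\rho^1$ have norm at most $C\|f\|_{L^2}$, because $L^1\subset H^{-r}$. The remaining terms in the equation for $\rho^1$ are treated as in (i). Since $H^r$ is an algebra, $Q_k^{(2)}$ is bounded on $H^{-r}$ by duality.

It remains to bound the symmetric part of $b\cdot\nabla$ on $H^{-r}$, where $b=b_k$. For smooth $\varrho$ and $\psi=\jb D^{-2r}\varrho$ we have $\|\psi\|_{H^r}=\|\varrho\|_{H^{-r}}$, and integration by parts gives
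\[
\scp{b\cdot\nabla\varrho}{\varrho}_{H^{-r}}
=-\scp{\psi}{\psi\dv b}_{H^r}+\tfrac12\int|\jb D^r\psi|^2\dv b\,\dd x-\scp{\jb D^r\psi}{[\jb D^r,b\cdot\nabla]\psi}_{L^2}.
\]
The first two terms are bounded by $C\|b\|_{H^s}\|\psi\|^2_{H^r}$. For the third we use the commutator estimate of \cite{FMRR}, whose proof we recall. By considering separately $|\xi-\eta|\le|\eta|/2$ and $|\xi-\eta|>|\eta|/2$, one finds
\[
\big|\jb\xi^r-\jb\eta^r\big|\,|\eta|\le C\big(\jb{\xi-\eta}\jb\eta^r+\jb{\xi-\eta}^{r+1}\big).
\]
Young's inequality and the bound $\|\hat\psi\|_{\ell^1}\le C\|\psi\|_{H^r}$, applied to $\psi$ and to $\jb Db$, then give $\|[\jb D^r,b\cdot\nabla]\psi\|_{L^2}\le C\|b\|_{H^s}\|\psi\|_{H^r}$.

So Lemma \ref{lem:weak} applies. As $\|w\|_{L^2}^2=\scp{\rho^2}{\mathrm{Id}}_{H^{-r}}$, it yields $\EE\|w_{t_1}\|_{L^2}^4\le C_M$.
\end{proof}

Fix a smooth even cutoff on $\R^d$ that equals one for $|\xi|\le\frac12$ and vanishes for $|\xi|\ge1$. For $j\ge1$, let $\sigma^j$ be obtained by multiplying $\hat\sigma(\xi)$ by the value of this cutoff at $2^{-j}\xi$. Put $\sigma^0=0$ and $\tau^j=\sigma^{j+1}-\sigma^j$. The maps $\sigma\mapsto\sigma^j$ are uniformly bounded on H\"older and Sobolev spaces, $\sigma^j\to\sigma$ in $C^1$ if $\sigma\in C^1$, and
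\begin{equation}\label{eq:LP}
\|\tau^j\|_{L^\infty}\le C2^{-j(n+\delta)}\|\sigma\|_{C^{n,\delta}},\qquad\sum_{j\ge0}4^{js}\|\tau^j\|_{L^2}^2\le C\|\sigma\|^2_{H^s}.
\end{equation}
Let $\Xi^{\eps,j}$ be the fast flow in \eqref{eq:flows} with $\sigma^j$ in place of $\sigma$.

\begin{proposition}[Approximation uniformly in $\eps$]\label{prop:uniform}
Let $\lambda$ be non-resonant, let $(E^+,E)$ be admissible, and let $\sigma_k\in E^+$. For every $\eta>0$ there are $J_0$ and $R$ such that, for all $\eps>0$ and $J\ge J_0$,
\begin{equation}\label{eq:uniform}
\PP\Big(\sup_{j\ge J}\sup_{t\le T}\|\Xi^{\eps,j}_t-\Xi^{\eps,J}_t\|_E>\eta\Big)\le\eta,\qquad
\PP\Big(\sup_{j\ge0}\sup_{t\le T}\|(D\Xi^{\eps,j}_t)^{-1}\|_{L^\infty}>R\Big)\le\eta .
\end{equation}
\end{proposition}

\begin{proof}
We drop $\eps$ from the notation and allow constants to depend on $\sigma$. In the H\"older case let $m=n$. In the Sobolev case let $m>s$ be an integer, put $n=1$, and choose $\delta>0$ with $H^s\subset C^{1,\delta}$. Thus $\sigma\in C^{n,\delta}$ in both cases. We use the scaled norms
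\[
|f|_{m,q,j}=\sum_{|\beta|\le m}2^{-j|\beta|}\|\partial^\beta f\|_{L^q}.
\]
Up to the factor $2^{-jd/q}$, this is the $W^{m,q}$ norm of $f(2^{-j}\,\cdot)$ on the dilated torus.

\emph{Step 1: varying the noise fields.}
For $\theta\in[j,j+1]$ put $\sigma^\theta=\sigma^j+(\theta-j)\tau^j$. Let $\Xi^\theta_I$ be the flow map of $\dot Z^k\sigma^\theta_k$ over the interval $I$, so that $\Xi^0_I=\id$. For $\theta\in(j,j+1)$ define a vector field $w^\theta_I$ by
\begin{equation}\label{eq:theta}
\partial_\theta\Xi^\theta_I=w^\theta_I\circ\Xi^\theta_I .
\end{equation}
Differentiating the flow equation in $\theta$ shows that $w_t=w^\theta_{[t_0,t]}$ solves
\[
\partial_tw+\dot Z^k\big(\sigma^\theta_k\cdot\nabla w-w\cdot\nabla\sigma^\theta_k\big)=\dot Z^k\tau^j_k,\qquad w_{t_0}=0 .
\]
Fix an integer $m'$. By Leibniz's rule, the family $(2^{-j|\beta|}\partial^\beta w)_{|\beta|\le m'}$ solves a system \eqref{eq:transport} with $b=\sigma^\theta$ and $f=(2^{-j|\beta|}\partial^\beta\tau^j)_{|\beta|\le m'}$. The entries of $Q$ are fixed linear combinations of those of $2^{-j|\beta|}\partial^\beta D\sigma^\theta$, $|\beta|\le m'$. The spectra of $\sigma^\theta$ and $\tau^j$ lie in $|\xi|\le2^{j+1}$. By Bernstein's inequality, Lemma \ref{lem:transport} therefore applies with $M$ independent of $\theta$, and $\|f\|_{L^q}\le C\|\tau^j\|_{L^q}$.

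Choose an even $p\ge\max(4,2d/\delta)$. Sobolev's embedding on unit cubes of the dilated torus gives $|w|_{m+1,\infty,j}\le C2^{jd/p}|w|_{m+2,p,j}$. Lemma \ref{lem:transport} and \eqref{eq:LP} now give
\begin{equation}\label{eq:w}
\big\|\,|w^\theta_I|_{m+1,\infty,j}\big\|_{L^p(\PP)}\le C|I|^{1/2}2^{-j(n+\delta/2)},\qquad
\big\|\,|w^\theta_I|_{m,2,j}\big\|_{L^4(\PP)}\le C|I|^{1/2}\|\tau^j\|_{L^2}.
\end{equation}
The second bound, and every later statement about $|\cdot|_{m,2,j}$, concerns the Sobolev case only.

\emph{Step 2: dyadic time intervals.}
Let $\mathcal I_\ell$ be the partition of $[0,T]$ into $2^\ell$ equal intervals, and put
\[
X_j=\sum_{\ell\ge0}\int_j^{j+1}\max_{I\in\mathcal I_\ell}|w^\theta_I|_{m+1,\infty,j}\,\dd\theta,\qquad
Y_j=\sum_{\ell\ge0}\int_j^{j+1}\max_{I\in\mathcal I_\ell}|w^\theta_I|_{m,2,j}\,\dd\theta,\qquad
\Lambda=\sum_{j\ge0}2^jX_j .
\]
A maximum over $\mathcal I_\ell$ costs a factor at most $2^{\ell/4}$ in \eqref{eq:w}, while $|I|^{1/2}=T^{1/2}2^{-\ell/2}$. Hence
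\begin{equation}\label{eq:XY}
\EE X_j\le C2^{-j(n+\delta/2)},\qquad\EE Y_j^2\le C\|\tau^j\|^2_{L^2},\qquad\EE\Lambda\le C .
\end{equation}
The last bound uses $n\ge1$.

\emph{Step 3: a pathwise estimate.}
Write $C(\Lambda)$ for deterministic non-decreasing functions of $\Lambda$. We claim that, for all $j$ and $t$,
\begin{equation}\label{eq:pathwise}
|\Xi^{j+1}_t-\Xi^j_t|_{m,\infty,j}\le C(\Lambda)X_j,\qquad
|\Xi^{j+1}_t-\Xi^j_t|_{m,2,j}\le C(\Lambda)Y_j,\qquad
\|(D\Xi^j_t)^{-1}\|_{L^\infty}\le C(\Lambda).
\end{equation}
By continuity it suffices to treat dyadic $t/T$. The binary expansion of $t/T$ splits $[0,t]$ into consecutive intervals $I_1,\dots,I_N$ that belong to \emph{distinct} partitions $\mathcal I_\ell$. Fix $\theta\in[j,j+1]$, and let $\Psi$ be any of the maps
\[
\Psi_i^-=\Xi^\theta_{I_i}\circ\dots\circ\Xi^\theta_{I_1},\qquad\Psi_i^+=\Xi^\theta_{I_N}\circ\dots\circ\Xi^\theta_{I_{i+1}} .
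\]
By \eqref{eq:theta}, each factor $\Xi^\theta_I$ is the endpoint of the flow of the vector fields $(w^{\theta'}_I)_{0\le\theta'\le\theta}$, with $\theta'$ as time. So $\Psi$ is the endpoint of the flow of the field $y$ obtained by running these one after another. For $j'\le j$ and $1\le|\beta|\le m+1$, every vector field $w$ satisfies
\[
2^{j(1-|\beta|)}\|\partial^\beta w\|_{L^\infty}\le2^{j'(1-|\beta|)}\|\partial^\beta w\|_{L^\infty}\le2^{j'}|w|_{m+1,\infty,j'} .
\]
Use this for $\theta'\in(j',j'+1)$. Since each partition contributes at most one interval,
\[
\int\max_{1\le|\beta|\le m+1}2^{j(1-|\beta|)}\|\partial^\beta y_r\|_{L^\infty}\,\dd r\le\Lambda .
\]
The integrand is the largest derivative of order $1,\dots,m+1$ of the dilated field $2^jy_r(2^{-j}\,\cdot)$. The flow of that field ends at $2^j\Psi(2^{-j}\,\cdot)$. Gronwall's lemma, applied successively to its variational equations, gives
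\begin{equation}\label{eq:Psi}
\|(D\Psi)^{-1}\|_{L^\infty}+\max_{1\le|\beta|\le m+1}2^{j(1-|\beta|)}\|\partial^\beta\Psi\|_{L^\infty}\le C(\Lambda).
\end{equation}
Taking $\theta=j$ and $\Psi=\Psi_N^-$ proves the last bound in \eqref{eq:pathwise}.

Next, the chain rule gives
\[
\partial_\theta\Xi^\theta_t=\sum_{i=1}^N\big(D\Psi_i^+\,w^\theta_{I_i}\big)\circ\Psi_i^- .
\]
By \eqref{eq:Psi}, the chain rule and a change of variables, the linear map $w\mapsto(D\Psi^+_iw)\circ\Psi_i^-$ has norm at most $C(\Lambda)$ for $|\cdot|_{m,q,j}$, $q\in\{2,\infty\}$. Summing over $i$ and integrating over $\theta\in(j,j+1)$ proves the other two bounds in \eqref{eq:pathwise}.

\emph{Step 4: summing over frequencies.}
Put $f_j=\Xi^{j+1}_t-\Xi^j_t$ and let $J'>J$. In the H\"older case, \eqref{eq:pathwise} gives
\begin{equation}\label{eq:sumC}
\|\Xi^{J'}_t-\Xi^J_t\|_{C^n}\le C(\Lambda)\sum_{j\ge J}2^{jn}X_j .
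\end{equation}
In the Sobolev case, let $\Pi_i$ be the projection onto the modes $2^i\le\jb\xi<2^{i+1}$. Then
\[
2^{is}\|\Pi_if_j\|_{L^2}\le C\min\big(2^{(i-j)s},2^{-(i-j)(m-s)}\big)\,2^{js}|f_j|_{m,2,j}.
\]
The minimum is summable in $i-j$, so Young's inequality for sequences gives
\begin{equation}\label{eq:sumH}
\|\Xi^{J'}_t-\Xi^J_t\|^2_{H^s}\le C(\Lambda)\sum_{j\ge J}4^{js}Y_j^2 .
\end{equation}
By \eqref{eq:XY} and \eqref{eq:LP}, the expectations of the sums in \eqref{eq:sumC} and \eqref{eq:sumH} tend to zero as $J\to\infty$, uniformly in $\eps$. Also $\PP(\Lambda>L)\le C/L$ for all $L>0$. Markov's inequality now gives \eqref{eq:uniform}.
\end{proof}

\subsection{Statement and proof of the homogenised limit}

We first construct the limit of the fast flow. The statement involves no fast dynamics. Let $\Xi^j$ be the smooth stochastic flow of \eqref{eq:limit} with $\sigma^j$ in place of $\sigma$.

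\begin{theorem}[Regularity of $\Xi$]\label{thm:limit}
Let $\bB$ be a Brownian rough path with any parameters $(\Sigma,\Gamma)$, $\Sigma>0$. Let $(E^+,E)$ be admissible and $\sigma_k\in E^+$. Then $\Xi^j$ converges almost surely in $C([0,T];\Diff_E)$ to a process $\Xi$ adapted to $B$. For each $x$, the process $\Xi(x)$ solves \eqref{eq:limit}. Almost surely, for every $x$, it is the only solution of the rough equation $\dd y=\sigma(y)\,\dd\bB$, $y_0=x$.
\end{theorem}

Rough solutions are understood in the sense of Appendix \ref{app}. If $\sigma\in C^{1,1}$, then \eqref{eq:limit} has Lipschitz coefficients and $\Xi(x)$ is its usual strong solution.

\begin{proof}
Proposition \ref{prop:diffusion} below, whose proof is independent of this section, provides a non-resonant process that satisfies Assumption \ref{asm:wip} with the given $(\Sigma,\Gamma)$. For this auxiliary process, Theorem \ref{thm:rough}(i) gives $(\Xi^{\eps,j})_{j\le J'}\Rightarrow(\Xi^j)_{j\le J'}$ in $C([0,T];\Diff_E)^{J'+1}$ for each $J'$. The events in \eqref{eq:uniform}, with $j$ restricted to $j\le J'$, are open. By the portmanteau theorem, followed by $J'\to\infty$, both bounds in \eqref{eq:uniform} hold for the flows $\Xi^j$.

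The quantity $\sup_{i,j\ge J}\sup_t\|\Xi^i_t-\Xi^j_t\|_E$ is non-increasing in $J$ and tends to zero in probability. It therefore tends to zero almost surely, and $\Xi^j$ has an adapted limit $\Xi$ in $C([0,T];\id+E)$. By the second bound, the Jacobian determinants of the $\Xi^j_t$ are bounded below by a positive random constant. Thus $\Xi_t\in\Diff_E$ for all $t$. Since $\sigma^j\to\sigma$ in $C^1$, we may pass to the limit in the It\^o equation for $\Xi^j(x)$ and obtain \eqref{eq:limit}.

In both scales, $\sigma\in C^{1,\delta}$ for some $\delta>0$. Choose $\alpha'\in(\frac1{2+\delta},\frac12)$, so that $\bB\in\mathscr C_g^{\alpha'}$ almost surely. By Theorem \ref{thm:rough}(ii), the paths $\Xi^j(x)$ satisfy \eqref{eq:davie} for $\sigma^j$, with a constant independent of $j$ and $x$. In the limit, $\Xi(x)$ is a rough solution for every $x$.

Uniqueness follows from the existence of a Lipschitz flow, by an argument used in \cite{Shaposhnikov,BL}. Let $y$ be any rough solution and put $z_t=\Xi_t^{-1}(y_t)$. The solutions $y$ and $\Xi(z_{t'})$ agree at time $t'$. Hence \eqref{eq:davie} gives $|y_t-\Xi_t(z_{t'})|\le C|t-t'|^\gamma$ for $t'<t$, with some $\gamma>1$. The maps $\Xi_t^{-1}$ are Lipschitz, uniformly in $t$. So $|z_t-z_{t'}|\le C|t-t'|^\gamma$, and $z$ is constant.
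\end{proof}

For the mean flow we need only joint convergence in law.

\begin{assumption}[Mean vector field]\label{asm:mean}
There is a random vector field $\bar u$ such that $(\bB^\eps,\bar u^\eps)\Rightarrow(\bB,\bar u)$ in $\mathscr C^\alpha_g\times L^1([0,T];E)$.
\end{assumption}

Given Assumption \ref{asm:wip}, this holds if $\bar u^\eps$ is a continuous function of $\bB^\eps$, as in \cite[Assumption 2.3]{DHL}. It also holds if $\bar u^\eps$ converges in probability to a deterministic field. We write $\bar g$ for the flow of $\bar u$.

\begin{theorem}[Convergence of the composite flow]\label{thm:main}
Let $(E^+,E)$ be admissible, let $\sigma_k\in E^+$, and let Assumptions \ref{asm:wip} and \ref{asm:mean} hold. Put $g=\Xi\circ\bar g$, with $\Xi$ as in Theorem \ref{thm:limit}.
\begin{enumerate}[(i)]
\item Almost surely, $g\in C([0,T];\Diff_E)$. If $\bar u$ is progressively measurable for a filtration in which $B$ is a Brownian motion, then for each $x$ the process $g_t=g_t(x)$ solves
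\begin{equation}\label{eq:salt}
\dd g_t=\Big(\Xi_{t*}\bar u_t+\big(\tfrac12\Sigma^{kl}+\Gamma^{kl}\big)\sigma_k\cdot\nabla\sigma_l\Big)(g_t)\,\dd t+\sigma_k(g_t)\,\dd B^k_t,
\end{equation}
where $\Xi_{t*}\bar u_t=(D\Xi_t\,\bar u_t)\circ\Xi_t^{-1}$.
\item If $(E^+,E)=(C^{n,\delta},C^n)$ and $(2+\delta)\alpha>1$, then $g^\eps\Rightarrow g$ in $C([0,T];\Diff_{C^{n-1}})$.
\item If $\lambda$ is non-resonant, then $g^\eps\Rightarrow g$ in $C([0,T];\Diff_E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first claim follows from Theorems \ref{thm:limit} and \ref{thm:groups}. The path $\bar g(x)$ is adapted and has finite variation. By the It\^o--Wentzell formula \cite[Section 3.3]{Kunita}, $\Xi^j_t(\bar g_t(x))$ satisfies \eqref{eq:salt} with $(\sigma^j,\Xi^j)$ in place of $(\sigma,\Xi)$. We let $j\to\infty$, using $\sigma^j\to\sigma$ in $C^1$ and $\Xi^j\to\Xi$ in $C([0,T];\Diff_{C^1})$.

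(ii) Take a sequence $\eps\to0$. By Skorokhod's theorem we may assume that $(\bB^\eps,\bar u^\eps)$ converges almost surely. Fix a realisation for which it converges and for which the conclusions of Theorem \ref{thm:limit} hold. Let $x_\eps\to x$. By Theorem \ref{thm:rough}(ii), the paths $\Xi^\eps(x_\eps)$ satisfy \eqref{eq:davie} with a constant independent of $\eps$. They are therefore equicontinuous, and every limit point is a rough solution driven by $\bB$ and starting at $x$. By uniqueness, the limit point is $\Xi(x)$. Since $\T^d$ is compact, $\Xi^\eps\to\Xi$ uniformly. If $n\ge2$, Theorem \ref{thm:rough}(i) improves this to convergence in $C([0,T];\Diff_{C^{n-1}})$. By Theorem \ref{thm:groups}, $\bar g^\eps\to\bar g$ in $C([0,T];\Diff_{C^n})$. Composition is continuous in $\Diff_{C^{n-1}}$, including for $n=1$, and the claim follows.

(iii) Fix $\eps$. As in the proof of Theorem \ref{thm:limit}, Proposition \ref{prop:uniform} shows that $\Xi^{\eps,j}$ converges almost surely in $C([0,T];\Diff_E)$ as $j\to\infty$. By Gronwall's lemma the limit is $\Xi^\eps$. Consequently, for every $\eta>0$,
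\[
\lim_{J\to\infty}\ \sup_{\eps>0}\ \PP\Big(\sup_{t\le T}\|\Xi^\eps_t-\Xi^{\eps,J}_t\|_E>\eta\Big)=0 .
\]
For fixed $J$, Theorem \ref{thm:rough}(i) and Assumption \ref{asm:mean} give $(\Xi^{\eps,J},\bar u^\eps)\Rightarrow(\Xi^J,\bar u)$. Moreover, $\Xi^J\to\Xi$ almost surely. The approximation theorem for weak convergence \cite[Theorem 3.2]{Billingsley} combines these three facts into
\[
(\Xi^\eps,\bar u^\eps)\Rightarrow(\Xi,\bar u)\qquad\text{in }C([0,T];\Diff_E)\times L^1([0,T];E).
\]
By Theorem \ref{thm:groups}, the composite flow is a continuous function of this pair.
\end{proof}

\begin{remark}[Relation to \cite{DHL}]
With $W=\Sigma^{-1/2}B$ and noise fields $\sigma\Sigma^{1/2}$, equation \eqref{eq:salt} is the It\^o form of the SALT equation in \cite[Theorem 2.4]{DHL}. If $E=C^n$ with $n\ge2$, its coefficients are Lipschitz, with a Lipschitz constant that is almost surely integrable in time. Its solution is then pathwise unique. Parts (i) and (ii) with $\delta=1$ thus contain that theorem.
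\end{remark}

\begin{remark}[Closed manifolds]
The construction of $g$ and parts (ii) and (iii) carry over to a closed $d$-manifold $\mathcal D$. Embed $\mathcal D$ in a torus $\T^{d'}$. Extend $\sigma$ to fields of class $C^{n,\delta}$, or of class $H^{s'}$ with $s'=s+(d'-d)/2>d'/2+1$. The extended flows $\Xi^\eps$ preserve $\mathcal D$. So does $\Xi$, since it is the limit in law of such flows for the process of Proposition \ref{prop:diffusion}. Restriction to $\mathcal D$ is continuous from $C^n$ to $C^n$ and from $H^{s'}$ to $H^s$. One then composes with the mean flow on $\mathcal D$, where Theorem \ref{thm:groups} also holds.
\end{remark}

\section{Examples}\label{sec:examples}

Transposition does not change the symmetric part of a matrix or its norm. It therefore suffices to verify \eqref{eq:nr} for the solution of
\begin{equation}\label{eq:V}
\dot V_t=V_t\,\lambda^k_tA_k,\qquad V_0=\mathrm{Id}.
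\end{equation}
Below, $e$ denotes a constant unit vector.

\subsection{Markov fast dynamics}

The following is a matrix version of a standard Feynman--Kac bound; compare \cite{Wu}. Reversibility is not assumed.

\begin{proposition}\label{prop:markov}
Let $z$ be a stationary c\`adl\`ag Markov process with one-time law $\mu$, whose semigroup is strongly continuous on $L^2(\mu)$ with generator $\mathcal L$. Assume that $-\scp{\mathcal Lf}{f}_{L^2(\mu)}\ge\gamma\operatorname{Var}_\mu f$ on the domain of $\mathcal L$, for some $\gamma>0$. If $v$ is bounded and measurable with $\mu(v)=0$, then $\lambda=v(z)$ is non-resonant.
\end{proposition}

\begin{proof}
Put $c=\sup\sum_k|v^k|$. By the Feynman--Kac formula, $u_t(z)=\EE[V_t\,|\,z_0=z]\,e$ solves $\partial_tu=(\mathcal L+v^kA_k)u$ in $L^2(\mu)$, with $u_0=e$. Let $u'=u-\mu(u)$. Since $v$ is centred,
\[
\scp{v^kA_ku}{u}=\scp{v^kA^{\rm s}_ku'}{u+\mu(u)}\le2ca\|u'\|\|u\| .
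\]
Therefore
\[
\frac12\frac{\dd}{\dd t}\|u\|^2\le-\gamma\|u'\|^2+2ca\|u'\|\|u\|\le\frac{c^2a^2}\gamma\|u\|^2 ,
\]
and $|\EE V_te|\le\|u_t\|\le\exp(c^2a^2t/\gamma)$.
\end{proof}

In particular, adding a fixed amount of elliptic noise, however small, to any smooth fast equation $\dot z=h(z)$ makes it non-resonant.

\begin{proposition}\label{prop:diffusion}
Let $z$ be the stationary diffusion with generator $\mathcal L=h\cdot\nabla+\nu\Delta$ on a closed connected Riemannian manifold, where $h$ is smooth and $\nu>0$. Let $v^1,\dots,v^K$ be smooth, centred and linearly independent. Then $\lambda=v(z)$ is non-resonant and satisfies Assumption \ref{asm:wip} for every $\alpha\in(\frac13,\frac12)$. Every pair $(\Sigma,\Gamma)$ with $\Sigma>0$ arises in this way.
\end{proposition}

\begin{proof}
The invariant law $\mu$ has a smooth positive density, and $-\scp{\mathcal Lf}{f}=\nu\int|\nabla f|^2\dd\mu$. So Proposition \ref{prop:markov} applies.

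The invariance principle is classical, and we recall the argument. Let $\chi$ be the centred smooth solution of $-\mathcal L\chi=v$, and write $z^\eps_t=z_{t/\eps^2}$. It\^o's formula and integration by parts give
\begin{align*}
B^\eps_t&=M^\eps_t-\eps\big(\chi(z^\eps_t)-\chi(z_0)\big),\\
\mathbb B^{\eps,kl}_{0t}&=\int_0^tB^{\eps,k}_r\,\dd M^{\eps,l}_r-\eps B_t^{\eps,k}\chi^l(z^\eps_t)+\int_0^t(v^k\chi^l)(z^\eps_r)\,\dd r .
\end{align*}
Here $M^\eps$ is a continuous martingale with brackets $2\nu\int_0^t(\nabla\chi^k\cdot\nabla\chi^l)(z_r^\eps)\,\dd r$. The ergodic theorem, the martingale central limit theorem and the convergence theorem for stochastic integrals \cite{KP} give $\bB^\eps\Rightarrow\bB$ in the uniform topology, with
\begin{equation}\label{eq:GK}
\Sigma^{kl}=2\nu\int\nabla\chi^k\cdot\nabla\chi^l\,\dd\mu,\qquad
\tfrac12\Sigma^{kl}+\Gamma^{kl}=\int v^k\chi^l\,\dd\mu=\int_0^\infty\EE[\lambda^k_0\lambda^l_t]\,\dd t .
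\end{equation}
Linear independence of the $v^k$ gives $\Sigma>0$. For all finite $p$ we also have $\|B^\eps_t\|_{L^p(\PP)}\le C_pt^{1/2}$ and $\|\mathbb B^\eps_{0t}\|_{L^p(\PP)}\le C_pt$. For $t\ge\eps^2$ this follows from the Burkholder--Davis--Gundy inequality, and for $t\le\eps^2$ from $|\dot B^\eps|\le C/\eps$. Stationarity and Kolmogorov's criterion \cite[Theorem 3.1]{FH} give tightness in $\mathscr C_g^\alpha$ for every $\alpha\in(\frac13,\frac12)$.

For the last claim, take $\mathcal L=\omega\partial_z+\partial_z^2$ on the circle and $v=\sqrt{2(1+\omega^2)}\,(\cos z,\sin z)$, where $\omega\in\R$. Then \eqref{eq:GK} gives
\[
\tfrac12\Sigma+\Gamma=\begin{pmatrix}1&\omega\\-\omega&1\end{pmatrix}.
\]
Independent circles produce any block diagonal matrix $\mathcal G$ with such blocks. A single block $(1)$ is obtained by discarding a component. Replacing $v$ by $Pv$ turns $\mathcal G$ into $P\mathcal GP^\top$. By the normal form of antisymmetric matrices, every matrix with positive definite symmetric part has this form, with $P$ invertible.
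\end{proof}

\subsection{Hyperbolic geodesic flows}\label{sec:geodesic}

Let $S$ be a closed connected oriented surface of curvature $-1$. Let $q_t$ be the unit speed geodesic whose initial condition has the normalised Liouville law. The geodesic flow is Anosov, and this law is its ergodic SRB measure. We use two known facts about a smooth centred observable $v$ and the process $\lambda_t=v(q_t,\dot q_t)$.
\begin{itemize}
\item The lifts $\bB^\eps$ converge in law in $\mathscr C_g^\alpha$, for every $\alpha\in(\frac13,\frac12)$, to a Brownian rough path with $\Sigma\ge0$. This follows from the iterated invariance principle and the moment bounds of all orders in \cite{KM16}; see also \cite[Section 2]{KM17}.
\item If $\Sigma$ is singular, then a non-trivial linear combination of the $v^k$ integrates to zero over every closed orbit \cite{Ratner,PP}.
\end{itemize}

\begin{proposition}\label{prop:geodesic}
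Let $\zeta_1,\dots,\zeta_K$ be smooth closed one-forms on $S$ with linearly independent cohomology classes, such that $\zeta_k\wedge\zeta_l=0$ for all $k,l$. Then $\lambda^k_t=\zeta_k(\dot q_t)$ is non-resonant and satisfies Assumption \ref{asm:wip} for every $\alpha\in(\frac13,\frac12)$.
\end{proposition}

Such forms exist when the genus is at least $K$. Take disjoint collars of $K$ homologically independent simple closed curves, with transverse coordinates $r_i$. Put $\zeta_k=\sum_if_{ki}(r_i)\,\dd r_i$, where the $f_{ki}$ are any smooth compactly supported profiles for which the matrix $(\int f_{ki})$ is invertible.

\begin{proof}
The observable is odd in $\dot q$, hence centred. Each non-trivial free homotopy class contains a closed geodesic, so the two facts above give Assumption \ref{asm:wip}.

The matrix-valued form $\mathcal A=\zeta_kA_k$ satisfies $\dd\mathcal A=0$ and $\mathcal A\wedge\mathcal A=0$. On the hyperbolic plane there is therefore an invertible matrix function $G$ with $\dd G=G\mathcal A$. Along a lifted geodesic, the solution of \eqref{eq:V} is $V_t=G(q_0)^{-1}G(q_t)$. Put $u(t,q)=\EE[V_t\,|\,q_0=q]\,e$, which is a function on $S$. Then $Gu$ is the mean of $Ge$ over the circle of radius $t$ about $q$. It thus satisfies the Darboux equation \cite[Chapter II, \S4]{Helgason}
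\[
\partial_t\big(\sinh t\;\partial_t(Gu)\big)=\sinh t\;\Delta(Gu).
\]
Identify one-forms with vector fields, and note that $\nabla(Gu)=G(\nabla u+\mathcal Au)$. Define on $S$
\[
\mathcal J(t)=\frac1{\sinh t}\int_0^t\sinh r\,(\nabla u+\mathcal Au)(r)\,\dd r .
\]
Integrating the Darboux equation gives $\partial_t(Gu)=\dv(G\mathcal J)$. Hence
\[
\partial_tu=\dv\mathcal J+A_k(\zeta_k\cdot\mathcal J),\qquad
\partial_t\mathcal J=\nabla u+\mathcal Au-\coth t\;\mathcal J,\qquad u(0)=e,\quad\mathcal J(0)=0 .
\]
Put $c=\sup\sum_k|\zeta_k|$, and use $L^2$ norms for the normalised area on $S$. In the energy identity, the terms containing derivatives cancel, and so do the antisymmetric parts of the $A_k$. Since $\coth t\ge1$,
\[
\frac12\frac{\dd}{\dd t}\big(\|u\|^2+\|\mathcal J\|^2\big)=2\scp{A_k^{\rm s}u}{\zeta_k\cdot\mathcal J}-\coth t\,\|\mathcal J\|^2\le2ca\|u\|\|\mathcal J\|-\|\mathcal J\|^2\le c^2a^2\|u\|^2 .
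\]
It follows that $|\EE V_te|\le\|u(t)\|\le\exp(c^2a^2t)$.
\end{proof}

\section{Optimality of the regularity assumptions}\label{sec:sharp}

In this section $\bar u^\eps=0$, so that $g^\eps=\Xi^\eps$ and $g=\Xi$. All the noise fields are divergence-free.

\subsection{Loss of one derivative by resonance}

A different observable of the same geodesic flow loses a full derivative. During one unit of fast time a particle moves a distance of order $\eps$. The modes of $\sigma$ with that wavelength can stay in phase with the fast variable, and their effect then accumulates.

\begin{theorem}\label{thm:resonance}
Let $d=K=2$. The geodesic flow of Section \ref{sec:geodesic} has a smooth observable that satisfies Assumption \ref{asm:wip} for every $\alpha\in(\frac13,\frac12)$ and has the following property. For every real $s\ge1$ there are fields $\sigma_1,\sigma_2$ that belong to $H^{s'}$ for all $s'<s+1$, and to $C^{n,\delta}$ whenever $n+\delta<s+1$, such that for every $t>0$
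\[
\|\Xi^{\eps}_t-\id\|_{H^s}\to\infty\qquad\text{almost surely along }\eps=2^{-j}.
\]
In particular, taking $s=n$, convergence in law in $\Diff_{C^n}$ can fail for fields that lie in $C^{n,\delta}$ for every $\delta<1$.
\end{theorem}

\begin{proof}
Choose a smooth map $\vartheta:S\to\R/2\pi\mathbb Z$ with non-zero degree along some closed geodesic $\gamma$. Choose a smooth real function $\varphi$ on $S$ with mean zero such that
\[
c:=\frac1{|S|}\int_S\varphi\,e^{i\vartheta}\ne0,\qquad\int_\gamma\varphi\ne0 .
\]
This is possible because both expressions are non-zero linear functionals on the space of such functions. Put $\lambda_t=(\dd\vartheta(\dot q_t),\varphi(q_t))$. The integrals of this observable over $\gamma$ and over its reverse are $(\pm\int_\gamma\dd\vartheta,\int_\gamma\varphi)$. They span $\R^2$, so Assumption \ref{asm:wip} holds.

Let
\[
\sigma_1=\partial_1,\qquad\sigma_2=F(x_1)\,\partial_2,\qquad F(x_1)=\sum_{j\ge1}j\,2^{-j(s+1)}\cos(2^jx_1).
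\]
These fields have the stated regularity. The second component of $\Xi^\eps_t(x)-x$ is
\[
\eps\int_0^{t/\eps^2}F\Big(x_1+\eps\int_0^r\lambda^1_{r'}\,\dd r'\Big)\varphi(q_r)\,\dd r .
\]
The inner integral equals $\vartheta(q_r)-\vartheta(q_0)$ modulo $2\pi$. For $N=1/\eps=2^j$, the $N$th Fourier coefficient of this component in $x_1$ is therefore
\[
\hat F(N)\,e^{-i\vartheta(q_0)}\,\frac1N\int_0^{tN^2}(\varphi e^{i\vartheta})(q_r)\,\dd r .
\]
By Birkhoff's theorem, its modulus is almost surely $\frac12jN^{-s}t\,(|c|+o(1))$. Multiplying by $N^s$ proves the claim.
\end{proof}

\subsection{The endpoint for the limit flow}

In the Sobolev scale, $\Xi$ can be no smoother than $\sigma$. For $K=1$ and $\sigma_1=F(x_1)\partial_2$, the flow is $(x_1,x_2+F(x_1)B_t)$. In the H\"older scale, one cannot take $\delta=0$.

\begin{proposition}\label{prop:endpoint}
Let $n\ge1$, $d=3$, $K=2$, $\Sigma=\mathrm{Id}$ and $\Gamma=0$. There are fields $\sigma_1,\sigma_2\in C^n$ such that, for every $t>0$, every version of the solution $x\mapsto\Xi_t(x)$ of \eqref{eq:limit} almost surely fails to be $C^n$.
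\end{proposition}

\begin{proof}
Let $\psi$ be smooth and supported in $(-\frac14,\frac14)$, with $\psi(0)=1$. Put $c_j=(\log j)^{-1/4}$ and, for $|x_2|\le\pi$,
\[
F(x_1,x_2)=\sum_{j\ge2}c_j2^{-jn}\,\psi(2^jx_2-1)\cos(2^jx_1-n\pi/2).
\]
The terms have disjoint supports and $C^n$ norms $O(c_j)$, so $F\in C^n$. Take $\sigma_1=\partial_1$ and $\sigma_2=F\,\partial_3$. The drift in \eqref{eq:limit} vanishes, and the third component of the solution is $x_3+\int_0^tF(x_1+B^1_r,x_2)\,\dd B^2_r$.

On the line $x_2=2^{-j}$, $x_3=0$, this is a random trigonometric polynomial in $x_1$. Any version agrees with it almost surely at all rational $x_1$. Its $n$th derivative at $x_1=0$ is $c_jG_j$, where
\[
G_j=\int_0^t\cos(2^jB^1_r)\,\dd B^2_r .
\]
It therefore suffices to show that $\sup_jc_j|G_j|=\infty$ almost surely.

Given $B^1$, the $G_j$ are centred and jointly Gaussian. By the Riemann--Lebesgue lemma, applied to the local time of $B^1$, their covariances are $\frac t2\delta_{ij}+o(1)$ as $\min(i,j)\to\infty$. By Sudakov's inequality \cite[Theorem 3.18]{LT}, the conditional mean of $\max_{J\le j\le2J}G_j$ is at least $c\sqrt{t\log J}$ for large $J$, with $c>0$ absolute. Its conditional variance is at most $t$, by the Gaussian Poincar\'e inequality. Thus $c_{2J}\max_{J\le j\le2J}G_j\to\infty$ in probability, and the claim follows.
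\end{proof}

\begin{remark}
The hypothesis $\Sigma>0$ cannot be dropped from Theorem \ref{thm:limit}. Take $\Sigma=0$, $\Gamma^{12}=1$, $\sigma_1=\partial_1$ and $\sigma_2=F(x_1)\partial_2$. The flow of \eqref{eq:limit} is then $(x_1,x_2+tF'(x_1))$.
\end{remark}

\section{Concluding Remarks and Future Work}\label{sec:conclusion}

Under the invariance principle alone, the homogenised flow loses no derivative, while the convergence loses one. Neither exponent can be improved. Under non-resonance the convergence loses no derivative, and in the Sobolev scale the noise fields, the mean velocity, the limit and the convergence all have the same regularity. Both behaviours occur for smooth observables of a single Anosov flow.

\paragraph{Open problems.} Two questions are not settled here.
\begin{itemize}
\item Non-resonance is sufficient for convergence without loss, but we do not claim that it is necessary. The deterministic observables in Proposition \ref{prop:geodesic} are special, and so is the one in Theorem \ref{thm:resonance}. We have not determined the loss for a typical observable of a hyperbolic flow.
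\item Suppose that Assumption \ref{asm:wip} holds for every $\alpha\in(\frac13,\frac12)$. Then the fast flow converges in $C^n$ if $\sigma$ has H\"older regularity above $n+1$, and it may diverge below $n+1$. The borderline case $\sigma\in C^{n+1}$ is covered here only under non-resonance.
\end{itemize}

\appendix
\section{Rough paths and function spaces}\label{app}

\begin{theorem}\label{thm:groups}
Let $E=C^n$ with $n\ge1$, or $E=H^s$ with $s>d/2+1$. Then $\Diff_E$ is a separable topological group. The map that sends a vector field to its flow is continuous from $L^1([0,T];E)$ to $C([0,T];\Diff_E)$.
\end{theorem}

For $C^n$ this is classical. It follows from the chain rule, the variational equations and dominated convergence. For $H^s$, the group property is proved in \cite{EM,IKT}, and the existence and continuity of the flow map at a fixed time are proved in \cite{BV}. Uniformity in time follows, because the flow of $u$ at time $t$ is the flow of $1_{[0,t]}u$ at time $T$, and $(t,u)\mapsto1_{[0,t]}u$ is continuous into $L^1([0,T];E)$.

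The canonical lift of a Lipschitz path $Z$ in $\R^K$ with $Z_0=0$ is $\mathbf Z=(Z,\mathbb Z)$, where $Z_{t't}=Z_t-Z_{t'}$ and $\mathbb Z^{kl}_{t't}=\int_{t'}^tZ^k_{t'r}\,\dd Z^l_r$. For $\alpha\in(\frac13,\frac12)$, the Polish space $\mathscr C^\alpha_g$ is the completion of the set of such lifts for the metric
\[
\sup_{t'<t}\frac{|Z_{t't}-\tilde Z_{t't}|}{|t-t'|^\alpha}+\sup_{t'<t}\frac{|\mathbb Z_{t't}-\tilde{\mathbb Z}_{t't}|}{|t-t'|^{2\alpha}} .
\]
Following Davie \cite{Davie}, we call $y$ a solution of $\dd y=\sigma(y)\,\dd\mathbf Z$ if there are $C$ and $\gamma>1$ such that, for all $t'<t$,
\begin{equation}\label{eq:davie}
\big|y_t-y_{t'}-\sigma_k(y_{t'})Z^k_{t't}-(\sigma_k\cdot\nabla\sigma_l)(y_{t'})\,\mathbb Z^{kl}_{t't}\big|\le C|t-t'|^\gamma .
\end{equation}

\begin{theorem}\label{thm:rough}
Let $\alpha\in(\frac13,\frac12)$ and $0<\delta\le1$ satisfy $(2+\delta)\alpha>1$.
\begin{enumerate}[(i)]
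\item \textup{(\cite[Section 11.2]{FV}, \cite[Theorem 9.1]{FH}, \cite{FO}.)} Let $n\ge2$ and $\sigma\in C^{n,\delta}$. The map from a Lipschitz path $Z$ to the flow of $\dot y=\sigma_k(y)\dot Z^k$ extends to a continuous map from $\mathscr C_g^\alpha$ to $C([0,T];\Diff_{C^{n-1}})$. If $\sigma$ is smooth, its value at the Brownian rough path with parameters $(\Sigma,\Gamma)$ is the stochastic flow of \eqref{eq:limit}.
\item \textup{(\cite{Davie}, \cite[Chapter 10]{FV}.)} Let $\sigma\in C^{1,\delta}$ and let $Z$ be Lipschitz. Every solution of $\dot y=\sigma_k(y)\dot Z^k$ satisfies \eqref{eq:davie} with $\gamma=(2+\delta)\alpha$. The constant is uniform over $\sigma$ in bounded subsets of $C^{1,\delta}$ and $\mathbf Z$ in bounded subsets of $\mathscr C_g^\alpha$. By continuity, the same estimate holds for the trajectories of the flows in (i).
\end{enumerate}
\end{theorem}

\end{document}
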